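\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}

\title[Radial symmetry of local minimizers]{Radial symmetry of local minimizers for degenerate elliptic problems in balls and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local minimizers, in the $C^1$-topology and with zero boundary values, of
$\int_\Omega [G(|\nabla v|)-F(|x|,v)]\,dx$, where $\Omega\subset\R^N$ is a ball or an annulus. We only require that $g=G'$ is continuous and strictly increasing with $g(0)=0$, and that $f=\partial_vF$ is continuous. The minimizers may change sign. We prove that they are always radially symmetric if $N\ge3$. For $N=2$ the same holds if $f$ is monotone in $|x|$, in particular if $f=f(u)$. In the autonomous case, with $N\geq 2$, we also show that a non-trivial local minimizer has one sign, has non-zero gradient on the boundary, and is radially monotone in a ball. Examples for the Laplacian show that symmetry can fail for $N=1$, and for $N=2$ if the monotonicity in $|x|$ is dropped.
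\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Gidas, Ni and Nirenberg \cite{GNN}, a positive solution of $-\Delta u=f(u)$ in a ball, with zero boundary values, is radially symmetric if $f$ is Lipschitz continuous. For stable solutions and $f\in C^1$ the positivity is not needed, see \cite{AB} and \cite[Chapter 1]{Du}. Both facts rest on the strong maximum principle for a linearized equation. This tool is lost if $f$ is merely continuous or the operator degenerates. Positive solutions may then consist of several radial bumps with different centres which stand on plateaus, see \cite{Br} and \cite[Example 1.1]{BT}. One is led to ask whether a non-radial solution can be a local minimizer of the energy.

Let $\Omega\subset\R^N$ be a ball $B_R$ centred at the origin, in which case we put $R_0:=0$, or an annulus $B_R\setminus\overline{B_{R_0}}$ with $0<R_0<R$. Our standing assumptions are
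\begin{align}
&g\in C[0,+\infty),\quad g(0)=0,\quad g\text{ is strictly increasing},\label{g}\\
&f\in C([R_0,R]\times\R).\label{f}
\end{align}
With $G(t):=\int_0^tg(s)\,ds$ and $F(r,t):=\int_0^tf(r,s)\,ds$, let
\[
J(v):=\int_\Omega\big[G(|\nabla v|)-F(|x|,v)\big]\,dx,\qquad
X:=\{v\in C^1(\overline\Omega):\ v=0\text{ on }\partial\Omega\}.
\]
A function $u\in X$ is a \emph{local minimizer} if $J(u)\le J(v)$ for all $v$ in some $C^1$-neighbourhood of $u$ in $X$. It is then a weak solution of
\[
\textbf{(P)}\qquad -\LL u\equiv-\operatorname{div}\ba(\nabla u)=f(|x|,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\ba(\xi):=g(|\xi|)\xi/|\xi|$ and $\ba(0):=0$. Brock and Tak\'a\v{c} gave the following answer to the above question \cite[Theorems 4.2, 4.5 and 4.9]{BT}.

\begin{thmA}
Let $N\ge2$, $\Omega=B_R$, $f=f(u)$, and $g\in C^1(0,+\infty)$ with $g'>0$. Let $u\ge0$ be a local minimizer, and assume one of the following conditions:
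\begin{itemize}
\item[(i)] $u$ is a global minimizer;
\item[(ii)] $t\mapsto t^{1-N}g(t)$ is strictly decreasing;
\item[(iii)] $f\in C^1(0,+\infty)$, and $t^2g'(t)/g(t)$ is bounded near $t=0$.
\end{itemize}
Then $u$ is radially symmetric and radially non-increasing.
\end{thmA}

For the $p$-Laplacian, (ii) means $p<N$. Thus Theorem A does not cover the Laplacian in a disc with a general continuous $f$. Moreover, its proof starts from Brock's local symmetry theorem \cite{Br}, which requires $u\ge0$.

Let us mention further related work. Symmetry of \emph{global} minimizers is known in great generality, by the reflection method of Lopes \cite{Lo} and Mari\c{s} \cite{Ma} and by the ray method of Kr\"omer \cite{Kr}, see also Crasta and Malusa \cite[Theorem 3.2]{CM}. The competitors used there need not be close to $u$, so these methods do not apply to local minimizers. An approach by sliding is given in \cite{MV}, and smooth semi-stable solutions for the $p(x)$-Laplacian are treated in \cite{MSS}. Symmetry of all non-negative solutions is known under conditions on $f$ near its zeros \cite[Section 3]{BT}, see also \cite{DFM}. It was recently proved by Zhan \cite{Zh} for Borel functions $f=f(u)\ge0$.

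In this paper we assume nothing about the sign of $u$ or $f$, and no smoothness or growth beyond \eqref{g} and \eqref{f}. Our results are the following.

\begin{itemize}
\item[\textbf{1.}] \textsl{If $N\ge3$, every local minimizer is radially symmetric} (Theorem \ref{t3}).
\item[\textbf{2.}] \textsl{If $N=2$, the same holds provided that $f$ is non-increasing in $|x|$, or non-decreasing in $|x|$} (Theorem \ref{t2}).
\item[\textbf{3.}] \textsl{If $N\ge2$ and $f=f(u)$, then a local minimizer $u\not\equiv0$ has no zeros in $\Omega$, and $\nabla u\ne0$ on $\partial\Omega$. In a ball, $|u|$ is strictly radially decreasing outside a possible flat core} (Theorem \ref{tprofile}).
\item[\textbf{4.}] \textsl{For the Laplacian there are non-symmetric local minimizers if $N=1$ and $f=f(u)$, and if $N=2$ and $f=f(|x|,u)$. Here $f$ can be H\"older continuous in $u$ with any exponent less than $1$} (Theorem \ref{tex}).
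\end{itemize}

In particular, the conditions (i)--(iii) and the differentiability of $g$ can be deleted from Theorem A, and the fact that $u$ has one sign becomes part of the conclusion.

In Section 2 we construct comparison functions which are close to $u$ in the Lipschitz norm. The idea of comparing $u$ with the maximum and the minimum of $u$ and a shifted copy, and of excluding corners by strict convexity, is taken from Savin and Valdinoci \cite{SV}, who used translations in unbounded domains. Applied to rotations, it quickly settles the case $N\ge3$. The plane is harder and occupies most of Section 3. There we prove a substitute for the strong comparison principle and combine it with a variational form of the moving plane method. Section 4 deals with the autonomous case, and Section 5 contains the examples.

\section{Comparison functions}

In Lemmata \ref{llip} and \ref{lrot}, $u$ is a local minimizer. Let $Y$ be the space of Lipschitz functions on $\overline\Omega$ which vanish on $\partial\Omega$. We write $t_\pm:=\max\{\pm t,0\}$.

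\begin{lemma}\label{llip}
There is $\eps_0>0$ such that $J(u)\le J(v)$ whenever
\begin{equation}\label{adm}
v\in Y,\qquad \|\nabla(v-u)\|_\infty<\eps_0 .
\end{equation}
If $v$ satisfies \eqref{adm} and $J(v)\le J(u)$, then $v$ is a weak solution of \textbf{\upshape(P)}.
\end{lemma}

\begin{proof}
Let $\varphi:=v-u$. Mollifying the compactly supported functions $(\varphi-1/k)_+-(\varphi+1/k)_-$, we find $\varphi_k\in C_0^\infty(\Omega)$ such that $\|\nabla\varphi_k\|_\infty\le\|\nabla\varphi\|_\infty$, $\varphi_k\to\varphi$ uniformly and $\nabla\varphi_k\to\nabla\varphi$ a.e. Since $\|\varphi_k\|_\infty\le R\eps_0$, we have $J(u)\le J(u+\varphi_k)$ if $\eps_0$ is small, and $J(u+\varphi_k)\to J(v)$. If $J(v)\le J(u)$, then $v$ minimizes $J$ in the open set \eqref{adm}, so its first variation vanishes.
\end{proof}

Functions satisfying \eqref{adm} will be called \emph{admissible}. For the next lemma compare \cite[Section 4]{SV}.

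\begin{lemma}\label{lcorner}
Let $v_1,v_2$ be $C^1$ near $x_0$, with $v_1(x_0)=v_2(x_0)$, and let $v=\max\{v_1,v_2\}$ or $v=\min\{v_1,v_2\}$. If the distribution $\LL v$ is a bounded function near $x_0$, then $\nabla v_1(x_0)=\nabla v_2(x_0)$.
\end{lemma}

\begin{proof}
Suppose that the vectors $\xi_i:=\nabla v_i(x_0)$ differ. As $s\searrow0$, the fields $y\mapsto\ba(\nabla v(x_0+sy))$ are bounded in $B_1$ and have divergence $O(s)$. They converge a.e.\ to a field which equals $\ba(\xi_1)$ on one side of the hyperplane $(\xi_1-\xi_2)^\perp$ and $\ba(\xi_2)$ on the other. The limit is divergence free, so $(\ba(\xi_1)-\ba(\xi_2))\cdot(\xi_1-\xi_2)=0$. This is impossible, because $\ba$ is the gradient of the strictly convex function $G(|\xi|)$.
\end{proof}

\begin{lemma}\label{lrot}
There is a neighbourhood $\mathscr V$ of the identity in $SO(N)$ such that, for $Q\in\mathscr V$ and $x\in\Omega$,
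\[
u(Qx)=u(x)\quad\Longrightarrow\quad\nabla u(Qx)=Q\nabla u(x).
\]
\end{lemma}

\begin{proof}
Let $u_Q:=u\circ Q$. Since $\nabla u$ is uniformly continuous, $\max\{u,u_Q\}$ and $\min\{u,u_Q\}$ are admissible for $Q$ near the identity. Their energies add up to $J(u)+J(u_Q)=2J(u)$. By Lemma \ref{llip}, both have energy $J(u)$ and solve \textbf{(P)}. Now apply Lemma \ref{lcorner}.
\end{proof}

Our second type of comparison function is obtained by moving level sets in the radial direction. For $p,q\ge0$ let
\[
D(q,p):=G(q)-G(p)-g(p)(q-p).
\]
By convexity,
\begin{equation}\label{D}
0\le D(q,p)\le(g(q)-g(p))(q-p).
\end{equation}
Let $N\ge2$ and let $I\subset(R_0,R)$ be a compact interval. Let $U\in C^1(I)$ be an increasing radial solution, in the sense that
\begin{equation}\label{ode}
p:=U'>0,\qquad w:=g(p)\in C^1(I),\qquad w'+\frac{N-1}{t}\,w+f(t,U)=0 .
\end{equation}
Let $K:=I\times\Theta$, where $\Theta$ is the unit sphere or, if $N=2$, a closed arc of it. Given a Lipschitz function $\zeta=\zeta(t,\theta)$ on $K$ with $|\zeta_t|\le1/2$ and $\rho:=t+\zeta\in(R_0,R)$, we define $v_\zeta$ on $S_\zeta:=\{\rho(t,\theta)\theta:(t,\theta)\in K\}$ by
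\[
v_\zeta(\rho(t,\theta)\theta):=U(t).
\]
The set $S_\zeta$ and the values of $v_\zeta$ on $\partial S_\zeta$ depend only on $\zeta|_{\partial K}$.

\begin{lemma}\label{lhod}
We have
\[
\int_{S_\zeta}\big[G(|\nabla v_\zeta|)-F(|x|,v_\zeta)\big]dx=\int_K\big(\Lambda[\zeta]+P(t,\zeta)\big)\,dt\,d\theta+B,
\]
where $B$ depends on $\zeta$ only through $\zeta|_{\partial K}$, and
\begin{align*}
\Lambda[\zeta]&:=\rho^{N-1}\Big[\rho_t\,D\Big(\frac{p\kappa}{\rho_t},p\Big)+wp\,(\kappa-1)\Big]\ge0,\qquad
\kappa:=\sqrt{1+\rho^{-2}|\nabla_\theta\zeta|^2},\\
P(t,\zeta)&:=p(t)\int_t^{t+\zeta}s^{N-1}\Big\{(N-1)w(t)\Big(\frac1s-\frac1t\Big)+f(s,U(t))-f(t,U(t))\Big\}ds .
\end{align*}
\end{lemma}

\begin{proof}
We have $|\nabla v_\zeta|=q:=p\kappa/\rho_t$ and $dx=\rho^{N-1}\rho_t\,dt\,d\theta$. The function $Z:=wp-G(p)=\int_0^wg^{-1}(\tau)\,d\tau$ is $C^1$ in $t$, with $Z'=pw'$, and $G(q)=D(q,p)+wq-Z$. Hence
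\begin{equation}\label{integrand}
[G(q)-F(\rho,U)]\rho^{N-1}\rho_t=\Lambda[\zeta]+wp\rho^{N-1}-[Z+F(\rho,U)]\rho^{N-1}\rho_t .
\end{equation}
Put $\Psi(t,\theta):=\int_t^{\rho(t,\theta)}s^{N-1}[Z(t)+F(s,U(t))]\,ds$. Then
\[
\Psi_t=[Z+F(\rho,U)]\rho^{N-1}\rho_t-[Z+F(t,U)]t^{N-1}+p\int_t^\rho s^{N-1}[w'+f(s,U)]\,ds,
\]
where $Z,U,p,w'$ are evaluated at $t$. Inserting $w'$ from \eqref{ode}, we see that \eqref{integrand} equals $\Lambda[\zeta]+P(t,\zeta)-\Psi_t+t^{N-1}[G(p)-F(t,U)]$. An integration over $K$ finishes the proof.
\end{proof}

Since $G$ need not be twice differentiable, it is not clear that a displacement of size $\eps$ can be cut off at a cost of order $\eps^2$. We achieve this by adapting the cut-off to $g$. The point is that the flux $w$ is Lipschitz continuous, however irregular $g$ may be.

\begin{lemma}\label{lcut}
Let $p$ be a positive, continuous and non-constant function on a compact interval $I$, such that $w:=g(p)\in C^1(I)$ and $|w'|\le L$. Put $\ell:=\log(\max_Ip/\min_Ip)$. Then, for small $|\eps|>0$, there are functions $h_\eps\in C(I)$ such that $\eps h_\eps\ge0$, $\int_Ih_\eps\,dt=\eps$, $\|h_\eps\|_\infty\to0$ as $\eps\to0$, and
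\[
\int_I(1+sh_\eps)\,D\Big(\frac p{1+sh_\eps},p\Big)\,dt\le\frac{2L\max_Ip}{\ell}\,\eps^2\qquad\text{for all }s\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $\lambda:=2L\eps/\ell$, $\gamma:=\log\circ\, g^{-1}$ and $k(t):=\gamma(w(t))-\gamma(w(t)-\lambda)$. The function $\gamma$ is continuous and increasing near $w(I)$. Hence $k$ has the sign of $\eps$, it tends to zero uniformly as $\eps\to0$, and
\[
L\int_I|k|\,dt\ge\int_I|k||w'|\,dt\ge\Big|\int_{\min w}^{\max w}[\gamma(\tau)-\gamma(\tau-\lambda)]\,d\tau\Big|=(\ell+o(1))|\lambda| .
\]
Thus $\int_I|e^k-1|\,dt\ge(2+o(1))|\eps|$, and there is $\mu\in(0,1]$ such that $h_\eps:=\mu(e^k-1)$ has integral $\eps$. The number $q:=p/(1+sh_\eps)$ lies between $p$ and $pe^{-k}=g^{-1}(w-\lambda)$, so that $|g(q)-g(p)|\le|\lambda|$. By \eqref{D},
\[
(1+sh_\eps)D(q,p)\le|\lambda|(1+sh_\eps)|q-p|\le|\lambda|\,p\,|h_\eps| ,
\]
and it remains to integrate.
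\end{proof}

\section{Radial symmetry}

\begin{theorem}\label{t3}
Let $N\ge3$, and assume \eqref{g} and \eqref{f}. Then every local minimizer is radially symmetric.
\end{theorem}

\begin{proof}
Let $x\in\Omega\setminus\{0\}$. By Lemma \ref{lrot}, $Q\nabla u(x)=\nabla u(x)$ for every $Q\in\mathscr V$ with $Qx=x$. Since $\dim x^\perp\ge2$, no non-zero vector of $x^\perp$ is fixed by all small rotations of $x^\perp$. Hence $\nabla u(x)$ is parallel to $x$, and $u$ is constant on each sphere about the origin.
\end{proof}

\begin{remark}
Theorem \ref{t3} also holds for locally bounded Borel functions $f$. The first variation in Lemma \ref{llip} then gives $|\int\ba(\nabla v)\cdot\nabla\varphi\,dx|\le C\int|\varphi|\,dx$, which is all that Lemma \ref{lcorner} requires.
\end{remark}

\emph{In the next four lemmata, $N=2$, $u$ is a local minimizer, and $r\mapsto f(r,t)$ is non-increasing for every $t$.} We write $u=u(r,\theta)$ in polar coordinates and put
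\[
M(r):=\max_\theta u(r,\theta),\qquad m(r):=\min_\theta u(r,\theta).
\]
These functions are Lipschitz continuous on $[R_0,R]$ and agree at both endpoints.

\begin{lemma}\label{larc}
There is $\delta\in(0,1)$ such that, for every $r\in(R_0,R)$ and every closed arc of angular length at most $\delta$, the maximum and the minimum of $u(r,\cdot)$ over the arc are attained at its endpoints. In particular, each of the values $M(r)$ and $m(r)$ is taken on a whole arc of angular length $\delta/2$.
\end{lemma}

\begin{proof}
Choose $\delta$ such that $\mathscr V$ contains the rotations by all angles in $[-\delta,\delta]$. Suppose that the maximum over an arc exceeds the values at both endpoints. By Sard's theorem in one dimension, $u(r,\cdot)$ has a regular value $c$ which is below this maximum and above both endpoint values. At the two ends of a component of $\{u(r,\cdot)>c\}$ in the arc we have $u=c$, and $u_\theta$ has opposite, non-zero values in sign. This contradicts Lemma \ref{lrot}. Minima are treated in the same way.

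If $u(r,\theta_0)=M(r)$, it follows that $u(r,\cdot)$ cannot take smaller values both in $[\theta_0-\delta/2,\theta_0]$ and in $[\theta_0,\theta_0+\delta/2]$. The same argument applies to $m(r)$.
\end{proof}

The following lemma takes the place of the strong comparison principle.

\begin{lemma}\label{lcont}
Let $I_0\subset\{M>m\}$ be an open interval, and let $U\in C^1(I_0)$ with $U'>0$. Assume that $u(r,\theta)-U(r)$ does not change sign for $r\in I_0$, $\theta\in\R$, and that it vanishes on $I_0\times\Theta_0$ for some open arc $\Theta_0$. Then $U'$ is constant.
\end{lemma}

\begin{proof}
Since $u=U$ in an open sector, $U$ satisfies \eqref{ode}. Suppose that $p=U'$ is not constant. Shrinking $I_0$, we may assume that $w'\neq0$ in $I_0$. Then $p$ is not constant on any subinterval.

\emph{Step 1. Coordinates near a contact point.} Let $r_0\in I_0$ and $u(r_0,\theta_0)=U(r_0)$. As $u-U$ has one sign, $u_r=p(r_0)>0$ and $u_\theta=0$ at this point. By the implicit function theorem, the equation
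\[
u(t+z(t,\theta),\theta)=U(t)
\]
defines a $C^1$-function $z$ on a small rectangle $K=I\times\Theta$ centred at $(r_0,\theta_0)$, and $z$ and $\nabla z$ vanish at the centre. We have $\sigma z\ge0$ with a fixed $\sigma\in\{1,-1\}$, and $z(t,\theta)=0$ if and only if $u(t,\theta)=U(t)$. In the notation of Lemma \ref{lhod}, $u=v_z$ in $S_z$.

We fix $\eta>0$ and then $K$ so small that $|z|+|\nabla z|\le\eta$ in $K$ and the following holds. If $\tilde z$ is Lipschitz continuous, $\tilde z=z$ on $\partial K$ and $|\tilde z|+|\nabla\tilde z|\le\eta$ a.e., then the function which equals $v_{\tilde z}$ in $S_{\tilde z}=S_z$ and $u$ elsewhere is admissible. This is possible because, in $S_z$, both $\nabla v_{\tilde z}$ and $\nabla u$ are uniformly close to the gradient of $u$ at the contact point.

\emph{Step 2. An energy estimate.} Divide $I$ into three consecutive intervals $I_1,I_2,I_3$ of equal length. Let $\chi\in C_0^1(\operatorname{int}\Theta)$, with $0\le\chi\le1$ and $\chi=1$ on an open arc $\Theta'\ni\theta_0$. For small $\eps>0$ we define $\psi$ by
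\[
\psi=0\text{ on }\partial I,\quad\psi'=h_{\sigma\eps}\text{ in }I_1,\quad\psi=\sigma\eps\text{ in }I_2,\quad\psi'=h_{-\sigma\eps}\text{ in }I_3,
\]
where Lemma \ref{lcut} is applied on $I_1$ and on $I_3$, respectively. Put $\zeta:=\psi(t)\chi(\theta)$. Then $0\le\sigma\zeta\le\eps$, $\|\nabla\zeta\|_\infty\to0$ as $\eps\to0$, and the function $\kappa$ belonging to $\zeta$ satisfies $\kappa-1\le C\eps^2$. Here and below, constants are independent of $\eps$. Since $G$ is locally Lipschitz continuous,
\[
\Lambda[\zeta]\le R\,(1+\chi\psi')\,D\Big(\frac p{1+\chi\psi'},p\Big)+C\eps^2 ,
\]
and Lemma \ref{lcut} gives $\int_K\Lambda[\zeta]\,dt\,d\theta\le C\eps^2$.

We use $\tilde z:=\sigma\max\{|z|,|\zeta|\}$ in Step 1. Since $f$ is non-increasing in its first variable, the expression in braces in the definition of $P$ has the sign of $t-s$. Hence $P(t,\tilde z)\le P(t,z)$. Lemmata \ref{llip} and \ref{lhod} now yield
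\[
\int_{\{|z|<|\zeta|\}}\Lambda[z]\,dt\,d\theta\le\int_{\{|z|<|\zeta|\}}\Lambda[\zeta]\,dt\,d\theta\le C\eps^2 .
\]
The second term of $\Lambda$ shows that $\Lambda[z]\ge cz_\theta^2$ with some $c>0$. Setting $T_\eps(t):=\{\theta\in\Theta':0<|z(t,\theta)|<\eps\}$, we arrive at
\begin{equation}\label{cacc}
\int_{I_2}\Big(\eps^{-2}\int_{T_\eps(t)}z_\theta^2\,d\theta\Big)dt\le C.
\end{equation}

\emph{Step 3. Propagation of the contact.} Suppose that $t\in I_2$ and that $z(t,\cdot)$ has a zero in $\Theta'$ without vanishing identically there. For small $\eps$ we then have $\int_{T_\eps(t)}|z_\theta|\,d\theta\ge\eps$. By the Cauchy--Schwarz inequality, the bracket in \eqref{cacc} is at least $1/|T_\eps(t)|$. This tends to $+\infty$, since the sets $T_\eps(t)$ decrease to the empty set. By Fatou's lemma, such $t$ form a null set.

The contact set $\{(t,\theta):t\in I_0,\ u(t,\theta)=U(t)\}$ is covered by countably many of the open rectangles $(\operatorname{int}I_2)\times\Theta'$. Hence, for a.e.\ $t\in I_0$, the set $\{\theta:u(t,\theta)=U(t)\}$ is open. It is also closed and non-empty. Thus $M(t)=m(t)$, a contradiction.
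\end{proof}

\begin{lemma}\label{lmon}
$M$ and $m$ are non-increasing on every component $(a,b)$ of $\{M>m\}$.
\end{lemma}

\begin{proof}
We extend $g$ to an odd function and put
\[
y:=g(M'),\qquad\beta:=\frac yr+f(r,M)\qquad\text{a.e.\ in }(a,b).
\]
Fix $n\in\mathbb N$ with $2\pi/n\le\delta/4$, and let $\theta_j:=2\pi j/n$.

\emph{Step 1. We have $y'\ge-\beta$ in the sense of distributions.} The maximum of two Lipschitz functions $v_1,v_2$ with $-\LL v_i\le f(|x|,v_i)$ satisfies the same inequality. To see this standard fact, test the two inequalities with $\varphi\,\tau_k$ and $\varphi\,(1-\tau_k)$, where $0\le\varphi\in C_0^\infty(\Omega)$ and $\tau_k:=\min\{k(v_1-v_2)_+,1\}$. Add them, drop the non-negative term $\varphi\,(\ba(\nabla v_1)-\ba(\nabla v_2))\cdot\nabla\tau_k$, and let $k\to\infty$.

By Lemma \ref{larc}, $M(r)=\max_{1\le j\le n}u(r,\theta+\theta_j)$ for every $\theta$. Thus $M(|x|)$ is a maximum of finitely many solutions, and $-(ry)'\le rf(r,M)$.

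\emph{Step 2. We have $\beta=0$ a.e.\ in $\{y>0\}$.} By Lemma \ref{larc}, the relatively closed sets
\[
E_j:=\{r\in(a,b):\ u(r,\cdot)=M(r)\text{ on }[\theta_{j-1},\theta_j]\},\qquad j=1,\dots,n,
\]
cover $(a,b)$. Hence the union of their interiors is dense, and the relative closures $E_j^*\subset E_j$ of these interiors still cover $(a,b)$. Let $U_j:=u(\cdot,\theta_j)$. In $\operatorname{int}E_j\cap\{U_j'>0\}$ the function $U_j'$ is locally constant by Lemma \ref{lcont}, so that \eqref{ode} gives
\[
g(U_j')/r+f(r,U_j)=0 .
\]
By continuity this identity persists in $E_j^*\cap\{U_j'>0\}$. Since $M=U_j$ and $M'=U_j'$ a.e.\ in $E_j^*$, the claim follows.

\emph{Step 3. Up to a null set, $(M')_+$ is non-decreasing and $(m')_+$ is non-increasing.} By Step 1, $y$ has a right-continuous representative with $y(s)\ge y(r)-\int_r^s\beta$ for $r<s$. Suppose that $y(r)>c>y_+(s)$ for some $r<s$ and some $c$. Let $s^*:=\inf\{t>r:y(t)\le c\}$. Then $y(s^*)\le c$, and $y>c>0$ in $[r,s^*)$. Step 2 now gives $y(s^*)\ge y(r)>c$, which is absurd. Thus $y_+$, and with it $(M')_+$, is non-decreasing.

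If $y$ and $\beta$ are formed with $m$ instead of $M$, then the inequality in Step 1 is reversed, while Step 2 is unchanged. The preceding argument then applies to $r\mapsto y(-r)$.

\emph{Step 4.} The function $M-m$ is positive in $(a,b)$ and vanishes at $a$ and $b$. Hence, for each $r\in(a,b)$, we have $M'>m'$ on a subset of $(a,r)$ of positive measure, and $M'<m'$ on a subset of $(r,b)$ of positive measure. For a.e.\ $r$ we can therefore choose $r_1$ and $r_2$ in these two sets such that, by Step 3,
\begin{align*}
(M')_+(r_1)&\le(M')_+(r)\le(M')_+(r_2)\\
&\le(m')_+(r_2)\le(m')_+(r)\le(m')_+(r_1)\le(M')_+(r_1).
\end{align*}
All these numbers are equal. Since $M'(r_1)>m'(r_1)$, their common value is zero.
\end{proof}

Lemma \ref{lmon} provides the ordering of boundary values that is needed for moving planes. Instead of a comparison principle we will use polarization, see \cite{BS}. Step 2 below is related to the way in which annuli of symmetry are found in \cite[Section 6]{Br}.

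\begin{lemma}\label{lring}
Let $R_0\le a<b\le R$ and $A:=\{a<|x|<b\}$. Assume that $u=c_1$ for $|x|=a$, $u=c_0$ for $|x|=b$, and $c_0\le u\le c_1$ in $A$, with constants $c_0,c_1$. Then $u$ is radially symmetric in $A$.
\end{lemma}

\begin{proof}
We may assume $c_0<c_1$. Let $v$ be the Lipschitz function on $\R^2$ which equals $c_1$ for $|x|\le a$, $u$ in $A$, and $c_0$ for $|x|\ge b$. For a half-plane $H=\{x\cdot e>\lambda\}$, $|e|=1$, let $\sigma_H$ be the reflection in $\partial H$ and $S_H$ its linear part. Let $\mathscr H$ be the set of half-planes with $\lambda>0$, topologized by the parameters $(e,\lambda)$.

\emph{Step 1. Let $H_0\in\mathscr H$, and let $v\le v\circ\sigma_{H_0}$ in $H_0$. Then $H_0$ has an open neighbourhood $\mathscr U\subset\mathscr H$ such that, for all $H\in\mathscr U$,}
\begin{equation}\label{refl}
x\in H\cap A,\ \ y=\sigma_Hx\in A,\ \ u(x)=u(y)\quad\Longrightarrow\quad\nabla u(y)=S_H\nabla u(x).
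\end{equation}
For $H\in\mathscr H$ put $O_H:=\{x\in H:v(x)>v(\sigma_Hx)\}$. For $x\in O_H$ we have $v(x)>c_0$ and $v(\sigma_Hx)<c_1$, so that $a<|\sigma_Hx|<|x|<b$. Define $u^H:=u\circ\sigma_H$ in $O_H\cup\sigma_HO_H$ and $u^H:=u$ elsewhere. Then $u^H\in Y$, because $u^H-u$ equals $-(v-v\circ\sigma_H)_+$ in $H$ and $(v\circ\sigma_H-v)_+$ outside $H$. The gradient term of $J$ is unchanged, and therefore
\[
J(u)-J(u^H)=\int_{O_H}\int_{u(\sigma_Hx)}^{u(x)}\big[f(|\sigma_Hx|,t)-f(|x|,t)\big]\,dt\,dx\ge0 .
\]
Near a point $x$ as in \eqref{refl} we have $u^H=\min\{u,u\circ\sigma_H\}$. By Lemmata \ref{llip} and \ref{lcorner} it thus suffices to show that $u^H$ is admissible for $H$ near $H_0$.

By compactness, this reduces to the following claim: if $H_k\to H_0$, $x_k\in O_{H_k}$, $x_k\to x$ and $y:=\sigma_{H_0}x$, then $\nabla u(y)=S_{H_0}\nabla u(x)$. Note that $x,y\in\overline A$ and $u(x)=u(y)$.

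First let $x\ne y$, so that $x\in H_0$ and $|y|<|x|$. If $x,y\in A$, then $u\circ\sigma_{H_0}-u$ has a local minimum at $x$, and the claim follows. If $|x|=b$, then $u(y)=c_0$, so $y\in A$ and $\nabla u(y)=0$. Since $c_0\le u\le u\circ\sigma_{H_0}$ in $A$ near $x$, also $\nabla u(x)=0$. If $|y|=a$, then $u(x)=c_1$, so $x\in A$ and $\nabla u(x)=0$. Since $u\circ\sigma_{H_0}\le u\le c_1$ in $A$ near $y$, also $\nabla u(y)=0$.

Now let $x=y\in\partial H_0$, and let $e$ be the direction of $H_0$. We must show that $\partial_eu(x)=0$. From $u(x_k)>u(\sigma_{H_k}x_k)$ and the mean value theorem, applied to a $C^1$-extension of $u$, we get $\partial_eu(x)\ge0$. If $x\in A$, the reverse inequality follows from $v\le v\circ\sigma_{H_0}$ in $H_0$. If $x\in\partial A$, it holds because $\nabla u(x)$ is a non-positive multiple of $x$, and $x\cdot e>0$.

\emph{Step 2. Let $H=\{x\cdot e>\lambda\}\in\mathscr U$, and let $x,y$ be as in \eqref{refl}. Then $\partial_eu(x)=0$.}

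Suppose not. Then $c:=u(x)\in(c_0,c_1)$, and there are $z\in\partial H$ and $\mu\ne0$ with $\nabla u(x)=\mu(x-z)$. Let $C$ be the circle with centre $z$ through $x$ and $y$. For $y'$ near $y$, let $H(y')\in\mathscr U$ be the half-plane of points which are closer to $x$ than to $y'$. The vector field
\[
V(y'):=S_{H(y')}(x-z)
\]
is smooth and does not vanish. On the level curve $\{u=c\}$ near $y$ we have $\nabla u=\mu V$, by \eqref{refl}. For $y'\in C$ we have $z\in\partial H(y')$, and so $V(y')=y'-z$. Thus the level curve and $C$ are both orthogonal trajectories of $V$ through $y$, and they coincide near $y$. This shows that
\begin{equation}\label{circle}
\xi\in A,\qquad u(\xi)=c,\qquad\nabla u(\xi)=\mu(\xi-z)
\end{equation}
for all $\xi\in C$ near $y$. Keeping $y$ fixed and varying $x$, we obtain \eqref{circle} also for $\xi\in C$ near $x$.

Let $\Gamma$ be the set of $\xi\in C\cap H$ such that both $\xi$ and $\sigma_H\xi$ satisfy \eqref{circle}. It contains $x$. It is closed in the half-circle $C\cap H$, since $A\cap\{u=c\}$ is compact. It is also open there, because the above argument applies at each of its points, with the same $z$, $\mu$ and $C$. Hence \eqref{circle} holds on all of $C$.

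Since $z\ne0$, there is a unique point $x^*\in C$ farthest from the origin. Except for $x^*$, the circle $\partial B_{|x^*|}$ lies in the exterior of $C$, where $u-c$ has the sign of $\mu$ near $x^*$. So $u(|x^*|,\cdot)$ has a strict local extremum. This contradicts Lemma \ref{larc}.

\emph{Step 3.} Fix a unit vector $e$. Consider all lines $l$ parallel to $e$, all regular values $c\in(c_0,c_1)$ of $u|_{l\cap A}$, and all components of $l\cap\{v>c\}$. Each component is a segment with endpoints $x,y\in A$, at which $u=c$ and $\partial_eu\ne0$. Let $\lambda^*$ be the supremum of $0$ and of the numbers $(x+y)\cdot e/2$, and put $H_0:=\{\xi\cdot e>\lambda^*\}$.

If one of the segments contains a point $\xi\in H_0$, then it also contains $\sigma_{H_0}\xi$. Since the regular values on each line are dense, it follows that $v\le v\circ\sigma_{H_0}$ in $H_0$. If $\lambda^*>0$, then Step 1 applies, and a segment with $(x+y)\cdot e/2$ close enough to $\lambda^*$ contradicts Step 2. Hence $\lambda^*=0$ for every $e$. Using both $e$ and $-e$, we see that $v$ is symmetric about every line through the origin.
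\end{proof}

\begin{theorem}\label{t2}
Let $N=2$, and assume \eqref{g} and \eqref{f}. Suppose that $r\mapsto f(r,t)$ is non-increasing for all $t$, or non-decreasing for all $t$. Then every local minimizer is radially symmetric.
\end{theorem}

\begin{proof}
Replacing $u$ by $-u$ and $f(r,t)$ by $-f(r,-t)$ reduces the second case to the first. Suppose that $\{M>m\}$ has a component $(a,b)$. Then $u$ is constant for $|x|=a$ and for $|x|=b$. By Lemma \ref{lmon}, $m(b)\le u\le M(a)$ for $a<|x|<b$. Now Lemma \ref{lring} gives $M=m$ in $(a,b)$, a contradiction.
\end{proof}

\section{Instability of radial layers}

In this section $N\ge2$ and $f=f(u)$. The next lemma is a counterpart of \cite[Lemma 4.6]{BT}, where a cut-off of $U'$ is inserted into the second variation. Here no second variation is available, and we shift the profile by a finite amount.

\begin{lemma}\label{llayer}
Let $u=U(|x|)\in X$ be a weak solution of \textbf{\upshape(P)}. Assume that $U'(a)=U'(b)=0$ and $U'\ne0$ in $(a,b)$, where $R_0\le a<b\le R$. Then $u$ is not a local minimizer.
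\end{lemma}

\begin{proof}
Passing to $-u$ and $-f(-t)$ if necessary, we may assume that $p=U'>0$ in $(a,b)$. Then \eqref{ode} holds there, and
\[
t^{N-1}w(t)=-\int_a^ts^{N-1}f(U(s))\,ds\le\frac{t^N}N\max|f(U)| .
\]
Hence $|w'|\le L:=2\max|f(U)|$ in $(a,b)$.

Fix a compact interval $I_2\subset(a,b)$ of positive length, and let $0<\eta<\min_{I_2}p$. Since $p(a)=p(b)=0$, there are compact intervals $I_1,I_3\subset(a,b)$, to the left and to the right of $I_2$, on each of which $\min p=\eta/2$ and $\max p=\eta$. Let $I$ be the convex hull of $I_1\cup I_3$. For small $\eps>0$ we define $\psi$ on $I$, using Lemma \ref{lcut}, by $\psi=0$ on $\partial I$, $\psi'=h_\eps$ in $I_1$, $\psi'=h_{-\eps}$ in $I_3$, and $\psi=\eps$ in between.

Let $u_\eps:=v_\psi$ for $|x|\in I$ and $u_\eps:=u$ elsewhere. The radial derivative of $u_\eps$ at radius $t+\psi(t)$ is $p(t)/(1+\psi'(t))$. Thus $u_\eps\in Y$ and $\|\nabla(u_\eps-u)\|_\infty\to0$ as $\eps\to0$. Since $\psi\ge0$,
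\[
P(t,\psi)=-(N-1)\frac{pw}t\int_t^{t+\psi}s^{N-2}(s-t)\,ds\le-\frac{N-1}2\,pw\,t^{N-3}\psi^2 .
\]
Lemmata \ref{lhod} and \ref{lcut} give
\[
\frac{J(u_\eps)-J(u)}{|\partial B_1|}\le\eps^2\Big(\frac{4LR^{N-1}}{\log2}\,\eta-\frac{N-1}2\int_{I_2}pw\,t^{N-3}\,dt\Big).
\]
We fix $\eta$ so small that the bracket is negative. Then $J(u_\eps)<J(u)$ for all small $\eps$, and the assertion follows from Lemma \ref{llip}.
\end{proof}

\begin{theorem}\label{tprofile}
Let $N\ge2$, let $g$ satisfy \eqref{g}, and let $f\in C(\R)$. Let $u\not\equiv0$ be a local minimizer. Then $u$ or $-u$ equals $U(|x|)$, where $U\in C^1[R_0,R]$ has the following properties.
\begin{itemize}
\item[(a)] If $\Omega$ is a ball, there is $R'\in[0,R)$ such that $U'=0$ in $[0,R']$ and $U'<0$ in $(R',R]$.
\item[(b)] If $\Omega$ is an annulus, there are $R_0<R'\le R''<R$ such that $U'>0$ in $[R_0,R')$, $U'=0$ in $[R',R'']$ and $U'<0$ in $(R'',R]$.
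\end{itemize}
In particular, $u\ne0$ in $\Omega$ and $\nabla u\ne0$ on $\partial\Omega$.
\end{theorem}

\begin{proof}
By Theorems \ref{t3} and \ref{t2}, $u=U(|x|)$. The closed set $\{r\in[R_0,R]:U'(r)=0\}$ is an interval, by Lemma \ref{llayer}. It contains $0$ in case (a), and it is non-empty in case (b) by Rolle's theorem. The assertions now follow from the boundary conditions and from $U\not\equiv0$.
\end{proof}

\begin{remark}
Flat cores do occur. The function $u=1-(|x|^2-1)_+^3$ solves $-\Delta u=f(u)$ in $B_{\sqrt2}$, where $f(t)=24s(1+s)+6Ns^2$ with $s=(1-t)_+^{1/3}$. Since $f$ is non-increasing, $J$ is convex and $u$ is a global minimizer.
\end{remark}

\section{Symmetry breaking}

In this section $g(t)=t$. Fix $\alpha\in(0,1)$, and let $W(t):=c\,(t(1-t))_+^{1+\alpha}$, where $c>0$ is determined by
\begin{equation}\label{quarter}
\int_0^1\frac{dt}{\sqrt{2W(t)}}=\frac14 .
\end{equation}
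Then $W'\in C^{0,\alpha}(\R)$. Let $\phi\in C^1(\R)$ be the $2\pi$-periodic solution of $|\phi'|=\sqrt{2W(\phi)}$ which rises from $0$ to $1$ on $[0,\frac14]$, equals $1$ on $[\frac14,\frac94]$, falls to $0$ on $[\frac94,\frac52]$, and vanishes on $[\frac52,2\pi]$. For $2\pi$-periodic Lipschitz functions $\varphi$ we put
\[
E(\varphi):=\int_{-\pi}^{\pi}\Big[\frac12(\varphi')^2+W(\varphi)\Big]d\theta,\qquad E_*:=E(\phi)=2\int_0^1\sqrt{2W}\,dt .
\]
The norm of $L^2(-\pi,\pi)$ is denoted by $\|\cdot\|_2$.

\begin{lemma}\label{l1d}
If $\|\varphi-\phi\|_2\le1/2$, then $E(\varphi)\ge E_*$.
\end{lemma}

\begin{proof}
Within a period, $|\varphi-\phi|>1/2$ on a set of measure at most $1$. Hence both $\{\varphi\ge1/2\}$ and $\{\varphi\le1/2\}$ have measure at least $1$. Let $\mu:=\max\{W(\min\varphi),W(\max\varphi)\}$. Since $W$ is non-decreasing up to $1/2$ and non-increasing afterwards, $W(\varphi)\ge\mu$ on one of these two sets, and $W\le\mu$ outside the range of $\varphi$. We integrate the inequality
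\[
\tfrac12(\varphi')^2+W(\varphi)\ge\sqrt{2(W(\varphi)-\mu)_+}\,|\varphi'|+\min\{W(\varphi),\mu\}
\]
and use that $\varphi$ runs through its range at least twice. In view of \eqref{quarter}, this gives
\[
E(\varphi)\ge2\int_0^1\sqrt{2(W-\mu)_+}\,dt+\mu\ge2\int_0^1\Big(\sqrt{2W}-\frac{2\mu}{\sqrt{2W}}\Big)dt+\mu=E_* .\qedhere
\]
\end{proof}

\begin{theorem}\label{tex}
Let $g(t)=t$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[(a)] For $N=1$ and $\Omega=(-\pi,\pi)$ there is $f\in C^{0,\alpha}(\R)$ such that $J$ has a non-negative local minimizer which is not even.
\item[(b)] For $N=2$ and $\Omega=B_3$ there is a positive continuous function $f(r,t)$, $\alpha$-H\"older continuous in $t$ uniformly in $r$, such that $J$ has a positive local minimizer which is not radially symmetric.
\end{itemize}
Both functions are local minimizers even with respect to the norm of $L^\infty(\Omega)$.
\end{theorem}

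\begin{proof}
(a) Take $f=-W'$ and $u=\phi$, and apply Lemma \ref{l1d}.

(b) Let $\omega(r):=((r-1)(2-r))_+^k$, with an integer $k\ge2/(1-\alpha)$. Regarded as a radial function, $\omega$ is $C^2$ and satisfies $|\Delta\omega|\le C\omega^\alpha$. Put $T(t):=\min\{t_+,1\}$ and
\[
f_0(r,t):=-\Delta\omega\;T(t/\omega)-r^{-2}\omega\,W'(t/\omega)\quad\text{for }1<r<2,
\]
and $f_0(r,t):=0$ for the other values of $r$. Since $T$ and $W'$ are bounded and $\alpha$-H\"older continuous, $f_0$ is bounded and continuous, and it is $\alpha$-H\"older continuous in $t$ uniformly in $r$. Let $J_0$ be the corresponding functional. We first show that $u_0:=\omega(r)\phi(\theta)$ is a local minimizer of $J_0$ with respect to the $L^\infty$-norm.

Let $v\in X$ and $\bar v:=\min\{v_+,\omega\}$. We have $f_0=0$ for $t\le0$ and $f_0=-\Delta\omega$ for $t\ge\omega$. Hence an integration by parts gives
\[
J_0(v)-J_0(\bar v)=\frac12\int_\Omega\big(|\nabla v_-|^2+|\nabla(v-\omega)_+|^2\big)dx\ge0 .
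\]
For $1<r<2$ write $\bar v=\omega\varphi$, where $0\le\varphi\le1$. Then $|\nabla\bar v|^2=\omega^2|\nabla\varphi|^2+\nabla\omega\cdot\nabla(\omega\varphi^2)$, and $\omega\varphi^2$ is Lipschitz continuous and vanishes at $r=1,2$. Moreover, the primitive of $f_0$ at $t=\omega\varphi$ equals $-\frac12\omega\varphi^2\Delta\omega-r^{-2}\omega^2W(\varphi)$. Another integration by parts yields
\[
J_0(\bar v)-J_0(u_0)=\int_1^2\omega^2\Big[\frac r2\|\varphi_r(r,\cdot)\|_2^2+\frac1r\big(E(\varphi(r,\cdot))-E_*\big)\Big]dr .
\]
Let $h(r):=(4\|\varphi(r,\cdot)-\phi\|_2-1)_+$. Then $|h'|\le4\|\varphi_r(r,\cdot)\|_2$. Furthermore, $E(\varphi(r,\cdot))-E_*\ge-E_*h^2$. This follows from Lemma \ref{l1d} if $h\le1$, and from $E\ge0$ otherwise. Thus
\begin{equation}\label{hardy}
J_0(v)-J_0(u_0)\ge\int_1^2\omega^2\Big[\frac{(h')^2}{32}-E_*h^2\Big]dr .
\end{equation}
Fix $\eta\in(0,1/2)$ with $32E_*\eta^2\le1$. If $\|v-u_0\|_\infty$ is small enough, then $h=0$ in $[1+\eta,2-\eta]$. For $r\in(2-\eta,2)$ the monotonicity of $\omega$ gives $\omega(r)h(r)\le\int_{2-\eta}^r\omega|h'|\,ds$, whence
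\[
\int_{2-\eta}^2\omega^2h^2\,dr\le\eta^2\int_{2-\eta}^2\omega^2(h')^2\,dr .
\]
The same inequality holds on $(1,1+\eta)$. So the right-hand side of \eqref{hardy} is non-negative, as claimed.

Finally, choose $d>0$ with $4d>\sup|f_0|$, and set
\[
U_0(r):=d\,(9-r^2),\qquad f(r,t):=4d+f_0(r,t-U_0(r)),\qquad u:=U_0+u_0 .
\]
Since $-\Delta U_0=4d$, the difference $J(U_0+v)-J_0(v)$ does not depend on $v\in X$. Hence $f$ and $u$ have all the stated properties.
\end{proof}

\begin{remark}
The value $\alpha=1$ is impossible in (b). Indeed, for small rotations $Q$ the function $\max\{u,u_Q\}$ solves \textbf{(P)}, by the proof of Lemma \ref{lrot}. It touches both $u$ and $u_Q$ from above at the origin. If $f$ is Lipschitz continuous in $t$ uniformly in $r$, the strong maximum principle for the Laplacian gives $u=u_Q$, so that $u$ is radially symmetric.
\end{remark}

\end{document}
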